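\documentclass[a4paper,nofootinbib,10pt]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\def\eV{\,{\rm eV}}
\def\km{\,{\rm km}}
\def\yr{\,{\rm yr}}

\begin{document}

\title{\Large\bfseries Relaxion Earth Halos, their ionization by the Moon and their maximal density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A halo of light scalars bound to the Earth would enhance the signal in searches for oscillating fundamental constants. Such halos are usually taken to be permanent, with the largest mass that satellite and lunar ranging allow. We show that the orbiting Moon ionizes the halo, and we derive a closed-form lower bound on the leading-order rate. The lifetime is at most $4\times10^3$ years for scalar masses of $(1.5$--$2.4)\times10^{-10}\eV$, and below $5\times10^7$ years up to $3\times10^{-10}\eV$. Even with perfectly efficient capture of Galactic dark matter, this lowers the maximal halo mass by up to three orders of magnitude. Independently of the history of the halo, the perigee precessions of the Moon and LAGEOS~II lower the allowed surface density by a factor of about $300$ at $10^{-10}\eV$ and $50$ at $10^{-9}\eV$. We also bound the surface density for an arbitrary population of excited states, and discuss the consequences for table-top experiments.
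\end{abstract}

\maketitle

\section{Introduction}

The mass of the particle that makes up the dark matter (DM) is unknown, and it may be so small that the DM behaves as an oscillating classical field. One candidate is the relaxion, which was introduced to explain the smallness of the electroweak scale~\cite{Graham} and can also have the observed relic abundance~\cite{BKP}. Through its mixing with the Higgs boson, it makes the electron mass and the fine-structure constant oscillate. Precision spectroscopy can look for this effect~\cite{AHV}, whose size is set by the density of the field in the laboratory.

Banerjee, Budker, Eby, Kim and Perez~\cite{Source} observed that this density could be very large if the field forms a halo bound to the Earth or the Sun. They obtained the maximal Earth halo from Adler's limit on the mass between the orbits of LAGEOS and the Moon~\cite{Adler}. Several experiments quote limits that assume this halo~\cite{Savalle,Oswald,Tretiak}, and Adler's limit remains the standard input~\cite{Axion,Kouvaris,Berlin}. How a dense halo would form is still unsettled~\cite{Formation,Xu}. The Moon has been regarded as a negligible perturbation~\cite{Axion}.

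In this paper we improve the determination of the maximal Earth halo in three ways. First, we compute the rate at which the Moon ejects particles from the halo. The distortion caused by the Moon is indeed small, but the loss accumulates. Second, we use orbital precession to bound the halo density, and we carry this bound to the ground with an inequality that needs no approximate profile. Third, we give a bound that does not assume that the halo is in its ground state.

Our tools have precedents. Ionization by a companion was developed for boson clouds around black holes~\cite{Baumann,Tomaselli}, and planetary ionization has been raised for solar halos (see Ref.~\cite{Xu}, which credits Ref.~\cite{Recoherence}). Precession has long been used to constrain DM around the Sun~\cite{Gron}, and LAGEOS~II was recently used to constrain fifth forces from quadratically coupled DM~\cite{Burrage}. To our knowledge, the lifetime of the Earth halo and the density bounds below are new. Derivations are collected in the Supplementary Material. Throughout, $\hbar=c=1$.

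\section{Halo around an isolated Earth}\label{sec:setup}

We consider a scalar $\phi$ of mass $m_\phi$, with couplings $g_e\phi\,\bar ee$ and $g_\gamma\phi F_{\mu\nu}F^{\mu\nu}/4$. A halo of density $\rho_\star$ produces oscillations with amplitudes
\begin{equation}\label{signal}
\frac{\delta m_e}{m_e}=\frac{g_e}{m_e}\frac{\sqrt{2\rho_\star}}{m_\phi}\,,\qquad
\frac{\delta\alpha}{\alpha}=g_\gamma\frac{\sqrt{2\rho_\star}}{m_\phi}\,.
\end{equation}
We quote the surface overdensity $\delta\equiv\rho_\star(R_\oplus)/\rho_{\rm local}$, where $\rho_{\rm local}=0.4\,{\rm GeV/cm^3}=7.1\times10^{-22}\,{\rm kg/m^3}$.

As in Ref.~\cite{Source}, we neglect self-interactions and self-gravity. The field then obeys the Schr\"odinger equation in the potential $\Phi(r)$ of a spherical Earth. When the ground state is larger than the Earth, it is hydrogenic:
\begin{equation}\label{profile}
\rho_\star(r)=\frac{M_\star}{\pi R_\star^3}e^{-2r/R_\star}\,,\qquad
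R_\star\equiv\frac{1}{GM_\oplus m_\phi^2}=8780\km\left(\frac{10^{-9}\eV}{m_\phi}\right)^2 .
\end{equation}
We keep this definition of $R_\star$ for all masses.

Adler's limit is $M_{\rm enc}<4\times10^{-9}M_\oplus$ between $R_L=12270\km$ and the lunar distance $D=384400\km$. It gives
\begin{equation}\label{old}
M_\star<\frac{4\times10^{-9}M_\oplus}{Q(R_L/R_\star)-Q(D/R_\star)}\,,\qquad Q(z)=(1+2z+2z^2)e^{-2z}\,.
\end{equation}
This is the bound of Ref.~\cite{Source} for $m_\phi\lesssim10^{-9}\eV$, and it is our point of comparison.

\section{Ionization of the Halo}\label{sec:ion}

The Sun already limits the size of an Earth halo. In the frame rotating with the Earth's orbit, the effective potential has saddle points at the Hill radius $r_H=1.5\times10^6\km$, where its value is $-3GM_\oplus/2r_H$. The state~\eqref{profile} has energy $-GM_\oplus/2R_\star$ per unit mass in this frame, since its angular momentum and its mean tidal energy vanish. It lies above the saddle when $R_\star>r_H/3$, that is, for
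\begin{equation}\label{hill}
m_\phi<1.3\times10^{-10}\eV\,.
\end{equation}
No barrier confines such a halo. At $10^{-10}\eV$, a third of its mass would be outside the Hill sphere from the start. We do not compute a lifetime in this regime, and turn to heavier scalars.

The Moon has mass $qM_\oplus$, with $q=0.0123$, and orbital frequency $\Omega=84\yr^{-1}$. We take its orbit to be circular and define
\begin{equation}
x\equiv\frac{D}{R_\star}=\left(\frac{m_\phi}{1.51\times10^{-10}\eV}\right)^2 .
\end{equation}
The binding energy of a halo particle is $\Omega x^{3/2}/2$. The lunar multipole of degree and order $l$ supplies an energy $l\Omega$, so it ejects particles whenever
\begin{equation}\label{k}
k^2\equiv 2l\,x^{-3/2}-1>0\,.
\end{equation}
Here $k/R_\star$ is the momentum of the outgoing particle. The wave equation is linear, so the halo decays as $e^{-\Gamma t}$ at a rate that does not depend on $M_\star$, $g_e$ or $g_\gamma$.

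In Supplementary Material~\ref{app:ion} we show that, at leading order in $q$,
\begin{equation}\label{rate}
\Gamma=q^2\Omega\,F(x)=\frac{F(x)}{79\yr}\,,\qquad
F(x)\ge\sum_{l>x^{3/2}/2}C_l\,x^{2l+3/2}\,S_l(k)\,A_l^2\,,
\end{equation}
where
\begin{equation}\label{CS}
C_l=\frac{32\pi}{(2l+1)\,[(2l+1)!]^2}\binom{2l}{l}\,,\qquad
S_l(k)=\frac{\prod_{j=1}^{l}(1+j^2k^2)}{1-e^{-2\pi/k}}\,.
\end{equation}
The amplitudes are $A_1=\frac45P_1$ and $A_l=\max(c_l-P_l,0)$ for $l\ge2$, with
\begin{equation}\label{Pc}
P_l=\int_0^x dr\,r\,e^{-r(l+2)/(l+1)}\left[1-\left(\frac rx\right)^{2l+1}\right],\qquad
c_l=\frac{2l+1}{1+k^2}\big[1-2(l+1)B_l\big]\,,
\end{equation}
and
\begin{equation}\label{B}
B_0=\frac{1-e^{-(2/k)\arctan k}}{2}\,,\qquad
B_j=\frac{1-j+j(2j-1)(1+k^2)B_{j-1}}{2(1+j^2k^2)}\,.
\end{equation}
The recursion is run at the value of $k$ belonging to channel $l$. Every term of Eq.~\eqref{rate} is an elementary function and is by itself a lower bound on $F$.

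\begin{table}[t]
\centering
\begin{tabular}{cccccccc}
\hline\hline
$x$ & $m_\phi\,[10^{-10}\eV]$ & $l$ & $k^2$ & $c_l$ & $P_l$ & $F\ge$ & $\Gamma^{-1}\,[{\rm yr}]\le$\\
\hline
1.0 & 1.51 & 1 & 1.0000 & -- & 0.1378 & $4.5\times10^{-2}$ & $1.8\times10^3$\\
1.5 & 1.85 & 1 & 0.0887 & -- & 0.2191 & $2.57\times10^{-1}$ & $3.1\times10^2$\\
2.0 & 2.14 & 2 & 0.4142 & 0.4914 & 0.3610 & $2.42\times10^{-2}$ & $3.3\times10^3$\\
2.5 & 2.39 & 2 & 0.0119 & 0.5433 & 0.4232 & $1.97\times10^{-2}$ & $4.0\times10^3$\\
3.0 & 2.62 & 3 & 0.1547 & 0.6090 & 0.5319 & $1.13\times10^{-3}$ & $7.0\times10^4$\\
3.5 & 2.83 & 4 & 0.2218 & 0.6600 & 0.6151 & $5.5\times10^{-5}$ & $1.5\times10^6$\\
4.0 & 3.02 & 5 & 0.2500 & 0.7006 & 0.6784 & $1.7\times10^{-6}$ & $4.6\times10^7$\\
\hline\hline
\end{tabular}
\caption{Upper limits on the lifetime of an Earth halo. Each row keeps only the indicated channel $l$ in Eq.~\eqref{rate}.}
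\label{tab:life}
\end{table}

Table~\ref{tab:life} lists the resulting lifetimes. Between the listed points the bound varies smoothly, apart from downward steps at $x=(2l)^{2/3}$, where a channel closes. For $1\le x\le4$ the lifetime is at most about one percent of the age of the Earth.

These numbers refer to a circular Earth--Moon system. Corrections of order $q$ move the thresholds by about a percent. We have omitted the lunar eccentricity, $0.055$, and the solar tide, which is about one percent of the Earth's attraction at $r=D$. We expect both to add channels and to smooth the thresholds. For a halo in Table~\ref{tab:life} to survive, they would instead have to suppress the rate by two to seven orders of magnitude.

A short-lived halo could still exist if it were replenished. Suppose that it is fed by Galactic DM, through any mechanism. The supply cannot exceed the whole flux through the Hill sphere, $\pi r_H^2\rho_{\rm local}v\simeq1.5\times10^3\,{\rm kg/s}$ for $v=10^{-3}$. Once the initial population has decayed,
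\begin{equation}\label{supply}
M_\star\le\frac{\pi r_H^2\,\rho_{\rm local}\,v}{\Gamma}=8\times10^{-15}M_\oplus\left(\frac{\Gamma^{-1}}{1\yr}\right).
\end{equation}
This gives $M_\star\le3.2\times10^{-11}M_\oplus$ for $1\le x\le2.5$. At $x=1.5$ it gives $2.5\times10^{-12}M_\oplus$, while Eq.~\eqref{old} allows $7\times10^{-9}M_\oplus$.

A primordial halo is affected up to larger $m_\phi$, because the Moon used to be closer. For an estimate, take the constant-$Q$ tidal law $\dot D=\eta\,(3.8\,{\rm cm/yr})(D_0/D)^{11/2}$, where $D_0$ is today's distance and $\eta$ is the tidal dissipation relative to today's. Counting only the epoch with $2\le x\le2.5$, where $F\ge0.019$, and using $\Omega\propto D^{-3/2}$, we find
\begin{equation}\label{sweep}
\int\Gamma\,dt\gtrsim\frac{200}{\eta}\left(\frac{5\times10^{-10}\eV}{m_\phi}\right)^{10}
\end{equation}
for $m_\phi$ between $2.4\times10^{-10}\eV$ and about $7\times10^{-10}\eV$. Unlike Table~\ref{tab:life}, this estimate depends on the lunar history. For $\eta\lesssim10$ it excludes a dense halo older than the Moon up to $5\times10^{-10}\eV$.

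Equation~\eqref{rate} also applies to the Sun and Jupiter, with $1/q^2\Omega=2.1\times10^6\yr$ and $x=(m_\phi/5.8\times10^{-15}\eV)^2$. A solar halo with $m_\phi=(5.8$--$9.2)\times10^{-15}\eV$ then lasts at most $1.1\times10^8\yr$. We claim no priority for the solar case, and we have not compared this number with Ref.~\cite{Recoherence}.

\section{Maximal Halo Density}\label{sec:density}

We now derive limits that hold whatever the age and origin of the halo. The measurement behind Eq.~\eqref{old} compares absolute values of $GM$ at two radii. Precession is more sensitive, because its effect grows with every orbit.

For a nearly circular orbit of radius $r$ in a spherical mass distribution, the orbital and radial frequencies satisfy $n^2=GM(r)/r^3$ and $n_r^2=n^2+4\pi G\rho_\star(r)$. A halo therefore makes the perigee regress at the rate (see, e.g., Ref.~\cite{Gron})
\begin{equation}\label{prec}
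\dot\varpi=n-n_r=-\frac{2\pi G\rho_\star(r)}{n}\,.
\end{equation}
We use two measurements.
\begin{itemize}
\item[(i)] Lunar laser ranging finds a fractional deviation of $-0.0019\pm0.0064$ from the geodetic precession of $19.2\,{\rm mas/yr}$~\cite{Williams}. As in tests of the inverse-square law~\cite{AHN}, we read this as a limit on anomalous perigee motion, $-\dot\varpi<0.28\,{\rm mas/yr}$ at $2\sigma$.
\item[(ii)] For LAGEOS~II, at $r_L=12162\km$, the anomalous precession is $3295\times(-0.12\pm2.10\pm25.4)\times10^{-3}\,{\rm mas/yr}$~\cite{Lucchesi}. Adding the errors linearly gives $-\dot\varpi<181\,{\rm mas/yr}$ at $2\sigma$, the value also used in Ref.~\cite{Burrage}.
\end{itemize}
With $n=2.66\times10^{-6}\,{\rm s^{-1}}$ and $4.71\times10^{-4}\,{\rm s^{-1}}$, respectively, these give
\begin{equation}\label{local}
\rho_\star(D)<3.9\times10^{8}\rho_{\rm local}\,,\qquad
\rho_\star(r_L)<4.4\times10^{13}\rho_{\rm local}\,.
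\end{equation}
Equation~\eqref{prec} omits the eccentricities and the solar perturbation of the lunar orbit. We expect these to change the lunar number at roughly the ten-percent level.

It remains to relate these densities to the density on the ground. Define $K\equiv m_\phi\sqrt{2|\Phi(0)|}$. The escape speed from the center of the Earth is $15\km/{\rm s}$ for the density model of Ref.~\cite{PREM}, so $K^{-1}=3940\km\,(10^{-9}\eV/m_\phi)$. In Supplementary Material~\ref{app:ground} we prove that the exact ground state of any spherical Earth obeys
\begin{equation}\label{transfer}
\rho_\star(R_\oplus)\le\rho_\star(r)\left(\frac{R_\oplus}{r}\right)^{2\nu-2}e^{2\bar\kappa(r-R_\oplus)}\qquad(r\ge R_\oplus)\,,
\end{equation}
where $\nu=1/(\bar\kappa R_\star)$ and
\begin{equation}\label{kappa}
\bar\kappa=\begin{cases}
1/R_\star & \text{for } KR_\star\ge\sqrt2\,,\\[2pt]
K\sqrt{1-K^2R_\star^2/4} & \text{for } KR_\star<\sqrt2\,.
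\end{cases}
\end{equation}
The first case covers $m_\phi\le1.57\times10^{-9}\eV$. There our result takes the form
\begin{equation}\label{main}
\delta<\min\left[\,3.9\times10^{8}\,e^{2(D-R_\oplus)/R_\star},\;\;4.4\times10^{13}\,e^{2(r_L-R_\oplus)/R_\star}\right].
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline\hline
$m_\phi\,[{\rm eV}]$ & $\delta_{\max}$, Eq.~\eqref{old} & $\delta_{\max}$, Eq.~\eqref{main} & Orbit & Ratio\\
\hline
$10^{-11}$ & $1.4\times10^{11}$ & $3.9\times10^{8}$ & Moon & 360\\
$10^{-10}$ & $2.6\times10^{11}$ & $9\times10^{8}$ & Moon & 290\\
$2\times10^{-10}$ & $1.4\times10^{12}$ & $1.2\times10^{10}$ & Moon & 120\\
$3\times10^{-10}$ & $1.0\times10^{13}$ & $9\times10^{11}$ & Moon & 11\\
$4\times10^{-10}$ & $5.2\times10^{13}$ & $5.4\times10^{13}$ & LAGEOS II & 1\\
$6\times10^{-10}$ & $4.7\times10^{14}$ & $7\times10^{13}$ & LAGEOS II & 7\\
$10^{-9}$ & $7.8\times10^{15}$ & $1.6\times10^{14}$ & LAGEOS II & 48\\
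\hline\hline
\end{tabular}
\caption{Maximal surface overdensity of a ground-state halo. The lifetime is not used here. The first two rows lie in the range~\eqref{hill}, and refer to the profile assumed in Ref.~\cite{Source}.}
\label{tab:dens}
\end{table}

Table~\ref{tab:dens} compares the two bounds. The comparison favors the earlier one, since Adler's number is a $1\sigma$ uncertainty and ours are $2\sigma$ limits. Near $3.7\times10^{-10}\eV$, where the two branches of Eq.~\eqref{main} cross, Eq.~\eqref{old} is nominally stronger by a factor of $1.5$, which is less than this difference in confidence level accounts for. A later lunar analysis confirms the geodetic precession to $0.09\%$~\cite{Hofmann}. Read in the same way, it would lower the lunar entries by a further factor of about five.

For heavier scalars, Eq.~\eqref{transfer} gives $\delta<5\times10^{15}$ at $2\times10^{-9}\eV$ and $\delta<9\times10^{16}$ at $3\times10^{-9}\eV$. Beyond this the halo hardly reaches LAGEOS~II, and we do not lower the published ground-state numbers.

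Finally, we drop the assumption that only the ground state is occupied. Let $\bar\rho_\star$ be the density averaged over time and directions, and let $M_{\rm sh}$ be the mean halo mass between $R_\oplus$ and $R_\oplus+L$. In Supplementary Material~\ref{app:excited} we prove that every superposition or mixture of bound states satisfies
\begin{equation}\label{ceiling}
\bar\rho_\star(R_\oplus)\le\frac{M_{\rm sh}}{\pi R_\oplus^2L}\left(1+\frac{K^2L^2}{20}\right)^2\qquad\text{for all }L\le\pi/K\,.
\end{equation}
Thus a wave that is dense at the surface must also carry mass above it.

That mass would appear as a difference between terrestrial and satellite gravity. Rapp~\cite{Rapp} finds an equatorial gravity of $978032.35\pm0.5\,$mGal from ground data and $978032.78\pm0.2\,$mGal from space data. The relative difference is $(4.4\pm5.5)\times10^{-7}$, so the mass between the ground and LAGEOS is below $1.6\times10^{-6}M_\oplus$ at $2\sigma$.\footnote{Rapp notes that the terrestrial value may be slightly too low. Correcting for this would strengthen the limit.} Choosing $L=\min(5900\km,\,2.6/K)$ gives
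\begin{equation}\label{ceilingnum}
\frac{\bar\rho_\star(R_\oplus)}{\rho_{\rm local}}<1.9\times10^{19}\,\max\left(1.8,\;\frac{m_\phi}{10^{-9}\eV}\right).
\end{equation}
This is much weaker than Eq.~\eqref{main}, but excited states can in fact be much denser at the surface than the ground state. At $10^{-6}\eV$ the ground state is buried deep in the core. Supplementary Material~\ref{app:excited} gives an excited state at this mass with $\delta\simeq2\times10^{20}$ that satisfies all the gravitational constraints considered here.

\section{Consequences for table-top experiments}

By Eq.~\eqref{signal}, a limit on $g_e$ or $g_\gamma$ scales as $\delta^{-1/2}$. For limits and projections that assume the maximal ground-state Earth halo~\cite{Source,Savalle,Oswald,Tretiak}, we distinguish two cases.
\begin{itemize}
\item[(i)] Below $3\times10^{-10}\eV$, or about $70\,$kHz, the halo is either unconfined or short-lived. A limit in this range implicitly assumes a source that is active today or was active recently.
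\item[(ii)] Whatever the source, the limits must be weakened by the square root of the ratio in Table~\ref{tab:dens}. This factor is $17$ at $10^{-10}\eV$ and $7$ at $10^{-9}\eV$. If the source is Galactic DM, Eq.~\eqref{supply} raises it to about $50$ at $1.85\times10^{-10}\eV$.
\end{itemize}
Limits that assume only the Galactic DM density are unaffected.

For a scalar that mixes with the Higgs boson, $g_e=(m_e/v_{\rm EW})\sin\theta$ with $v_{\rm EW}=246\,$GeV. If the mixing contributes no more than $m_\phi^2$ to the squared mass, then $\sin\theta\lesssim m_\phi/m_h$, and
\begin{equation}
\frac{\delta m_e}{m_e}\lesssim\frac{\sqrt{2\rho_\star}}{v_{\rm EW}\,m_h}=8\times10^{-26}\sqrt\delta\,.
\end{equation}
Equation~\eqref{main} then limits the signal to $8\times10^{-20}$ for $m_\phi\le3\times10^{-10}\eV$, and to $1\times10^{-18}$ for $m_\phi\le10^{-9}\eV$. An experiment with a sensitivity of $10^{-18}$, the best considered in Ref.~\cite{Source}, can therefore reach such a scalar in a ground-state halo only above about $240\,$kHz. Models with larger mixing can still give larger signals.

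\section{Outlook}

The Moon removes particles from an Earth halo, and its perigee, together with that of LAGEOS~II, measures the density of what remains. These effects reduce the maximal halo by up to three orders of magnitude for $m_\phi\lesssim10^{-9}\eV$, and leave no long-lived ground-state halo below $3\times10^{-10}\eV$. Searches for Earth halos are thus best motivated at frequencies of a few hundred kHz and above.

Several refinements would be useful. The halo density could be fitted directly to the ranging data, which would account for correlations that our use of published precession limits ignores. A calculation including the solar tide and the lunar eccentricity would give the lifetime for $x<1$ and locate the edge of the unstable range above $x=4$. For heavier scalars, a modern comparison of terrestrial and satellite gravity would tighten Eq.~\eqref{ceilingnum} in proportion to its accuracy. We have not addressed strong self-interactions, or how the surviving halos could form.

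\newpage
\section*{\Large Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\begin{center}
Here we derive the ionization bound~\eqref{rate}, the ground-state inequality~\eqref{transfer}, and the bound~\eqref{ceiling} for arbitrary states.
\end{center}

\section{Ionization by an orbiting companion}\label{app:ion}

In this section lengths are in units of $R_\star$ and energies in units of $1/(m_\phi R_\star^2)$. For $x\le4$ we have $R_\oplus/R_\star<0.07$, so we treat the Earth as a point mass. In the nonrotating frame centered on the Earth,
\begin{equation}
H=H_0+V\,,\qquad H_0=-\frac{\nabla^2}{2}-\frac1r\,,\qquad
V=-q\left[\frac{1}{|\vec r-\vec x(t)|}-\frac{\vec r\cdot\vec x(t)}{x^3}\right].
\end{equation}
The last term accounts for the acceleration of the Earth. The Moon's position $\vec x(t)$ rotates at the frequency $\omega=x^{-3/2}$, to leading order in $q$. The part of $V$ with degree and order $l\ge1$ is
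\begin{equation}
-\frac{4\pi q}{2l+1}\,v_l(r)\,Y_{ll}(\hat r)\,Y_{ll}^*(\tfrac\pi2,0)\,e^{-il\omega t}\,,\qquad
v_l=\frac{r_<^l}{r_>^{l+1}}-\delta_{l1}\frac{r}{x^2}\,,
\end{equation}
where $r_<$ and $r_>$ are the smaller and larger of $r$ and $x$, and
\begin{equation}
|Y_{ll}(\tfrac\pi2,0)|^2=\frac{2l+1}{4\pi}\,4^{-l}\binom{2l}{l}\,.
\end{equation}
The initial state is spherical, so different multipoles lead to orthogonal final states and their rates add. Keeping only these multipoles gives a lower bound on the total rate.

\subsection*{Golden rule}

The initial state is $2e^{-r}Y_{00}$, with energy $-1/2$. The final energy is $k^2/2=l\omega-1/2$, which is Eq.~\eqref{k}. The energy-normalized final state is $\sqrt{2/\pi k}\,r^{-1}Y_{ll}$ times the regular Coulomb function with Sommerfeld parameter $-1/k$~\cite{DLMF}. We write it as $N_l\,r^lf_l(r)\,Y_{ll}$, where
\begin{equation}\label{ode}
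f_l''+\frac{2(l+1)}{r}f_l'+\left(\frac2r+k^2\right)f_l=0\,,\qquad f_l(0)=1\,,\qquad
N_l^2=\frac{4^{l+1}S_l(k)}{[(2l+1)!]^2}\,.
\end{equation}
Fermi's golden rule gives
\begin{equation}\label{golden}
\frac{\Gamma_l}{q^2\omega}=C_l\,x^{3/2}S_l(k)\,J_l^2\,,\qquad
J_l=\int_0^\infty dr\,r^{l+2}e^{-r}f_l\,v_l\,.
\end{equation}
For $l\ge2$, splitting the integral at $r=x$ gives $J_l=x^l(c_l-p_l)$, with
\begin{equation}\label{cp}
c_l=\int_0^\infty dr\,r\,e^{-r}f_l\,,\qquad
p_l=\int_0^xdr\,r\,e^{-r}f_l\left[1-\left(\frac rx\right)^{2l+1}\right].
\end{equation}

For $l=1$ we use $[H_0,[H_0,\vec r\,]]=\vec r/r^3$. Between states whose energies differ by $\omega$, it implies $\omega^2\langle r\rangle=\langle r^{-2}\rangle$ for the radial matrix elements. Since $\omega^2=x^{-3}$, the term $r/x^2$ in $v_1$ can be replaced by $x/r^2$. This cancels $c_1$ and leaves $J_1=-x\,p_1$.

\subsection*{The integral $c_l$}

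Let $\tilde f(s)=\int_0^\infty dr\,e^{-sr}f_l$. Multiplying the differential equation~\eqref{ode} by $r$ and transforming it, we find
\begin{equation}\label{laplace}
(s^2+k^2)\tilde f'=2(ls+1)\tilde f-(2l+1)\,.
\end{equation}
Define $B_l=\tilde f(1)/(2l+1)$. Since $c_l=-\tilde f'(1)$, setting $s=1$ gives the expression for $c_l$ in Eq.~\eqref{Pc}.

The homogeneous solution of Eq.~\eqref{laplace} is $(s^2+k^2)^l\exp[-(2/k)\arctan(k/s)]$. It does not vanish at infinity, so the condition $\tilde f(\infty)=0$ fixes $\tilde f$. Integrating with the substitution $s=k\cot\vartheta$, we obtain
\begin{equation}
B_l=\frac{(1+k^2)^l}{k^{2l+1}}\,I_l\,,\qquad
I_l=\int_0^{\vartheta_0}d\vartheta\,\sin^{2l}\!\vartheta\;e^{-2(\vartheta_0-\vartheta)/k}\,,\qquad \vartheta_0=\arctan k\,.
\end{equation}
The case $l=0$ gives $B_0$ directly. For $l\ge1$, two integrations by parts give
\begin{equation}
\left(\frac{4}{k^2}+4l^2\right)I_l=\sin^{2l-1}\!\vartheta_0\left(\frac2k\sin\vartheta_0-2l\cos\vartheta_0\right)+2l(2l-1)I_{l-1}\,,
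\end{equation}
which is the recursion~\eqref{B}.

\subsection*{Bounds on $p_l$}

Put $b=l+1$ and $f_l=e^{-r/b}h$. Equation~\eqref{ode} becomes
\begin{equation}\label{heq}
h''+2\left(\frac br-\frac1b\right)h'+\lambda h=0\,,\qquad \lambda=k^2+\frac1{b^2}\,,\qquad h(0)=1\,,\quad h'(0)=0\,.
\end{equation}
It follows that
\begin{equation}
\left(h'^2+\lambda h^2\right)'=-4\left(\frac br-\frac1b\right)h'^2\le0\qquad\text{for }r\le b^2\,,
\end{equation}
so $|h|\le1$ on this interval. An open channel has $x<(2l)^{2/3}<b^2$. Hence $p_l\le P_l$, and $|J_l|\ge x^lA_l$ for $l\ge2$.

For $l=1$ we need a lower bound on $h$. In this case Eq.~\eqref{heq} reads $(r^4e^{-r}h')'=-\lambda r^4e^{-r}h$. Using $h\le1$, and $e^{r-s}\le(r/s)^r$ for $s\le r$, we have
\begin{equation}
h'(r)\ge-\lambda\int_0^rds\left(\frac sr\right)^{4-r}=-\frac{\lambda r}{5-r}\,.
\end{equation}
Therefore $h\ge1-\lambda x^2/[2(5-x)]$ on $[0,x]$. The channel is open only for $x<2^{2/3}<1.59$, and $\lambda x^2=2\sqrt x-3x^2/4<1.32$. Thus $h>4/5$ and $p_1\ge\frac45P_1$.

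Inserting these bounds in Eq.~\eqref{golden} proves Eq.~\eqref{rate}. No approximation has been made to the Coulomb wave.

As an example, take $x=2$ and $l=2$, so that $k^2=\sqrt2-1$. The recursion gives $B_0=0.415434$, $B_1=0.207717$ and $B_2=0.143504$, so $c_2=0.4914$. With $P_2=0.3610$, $S_2=3.758$, $C_2=8.378\times10^{-3}$ and $x^{11/2}=45.25$, we obtain $F\ge0.0242$.

\section{Ground state outside a spherical Earth}\label{app:ground}

We first bound the ground-state energy $E=-\kappa^2/2m_\phi$. A spherical body of nonnegative density has $\Phi(r)\ge\Phi(0)$ and $\Phi(r)\ge-GM_\oplus/r$. For any $0\le t\le1$, therefore,
\begin{equation}
\Phi(r)\ge(1-t)\Phi(0)-t\,\frac{GM_\oplus}{r}\,.
\end{equation}
The right-hand side is a shifted Coulomb potential, so the variational principle gives
\begin{equation}
\kappa^2\le(1-t)K^2+\frac{t^2}{R_\star^2}\,.
\end{equation}
The best choice is $t=\min(1,K^2R_\star^2/2)$. It yields $\kappa\le\bar\kappa\le1/R_\star$, with $\bar\kappa$ as in Eq.~\eqref{kappa}. In particular, $\nu\ge1$.

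Let $u=r\psi>0$ be the reduced ground-state wavefunction, and let $w=r^\nu e^{-\bar\kappa r}$. For $r\ge R_\oplus$,
\begin{equation}
\frac{u''}{u}=\kappa^2-\frac{2}{R_\star r}\,,\qquad
\frac{w''}{w}=\bar\kappa^2-\frac{2}{R_\star r}+\frac{\nu(\nu-1)}{r^2}\ge\frac{u''}{u}\,.
\end{equation}
The Wronskian $wu'-uw'$ is therefore nonincreasing. It vanishes at infinity, so it is nonnegative, and $u/w$ is nondecreasing. Since $\rho_\star\propto u^2/r^2$, this proves Eq.~\eqref{transfer}. Equality holds for the hydrogenic profile, so nothing is lost when $R_\star\gg R_\oplus$.

\section{Halos with excited states}\label{app:excited}

Expand the halo in bound states, with real normalized reduced radial functions $u_j$. The time average removes interference between different energies. The angular average removes interference between different spherical harmonics. Hence
\begin{equation}
4\pi r^2\bar\rho_\star(r)=\sum_jM_j\,u_j(r)^2\,,\qquad M_j\ge0\,.
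\end{equation}
To prove Eq.~\eqref{ceiling}, it is enough to show that every bound state satisfies
\begin{equation}\label{single}
u(R_\oplus)^2\le\frac4L\left(1+\frac{K^2L^2}{20}\right)^2\|u\|^2\,,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm on the interval $0\le y\equiv r-R_\oplus\le L$.

The radial equation is $u''=Wu$, with
\begin{equation}
W=\frac{l(l+1)}{r^2}+2m_\phi^2\Phi(r)-2m_\phi E\,.
\end{equation}
Since $E<0$, we have $W\ge-K^2$ everywhere. There are two cases.

Suppose first that $W\le K^2$ throughout the interval. Let $\chi=y(1-y/L)^2$, for which $\|\chi''\|^2=4/L$ and $\|\chi\|^2=L^3/105$. Integrating by parts twice gives $u(R_\oplus)=-\int_0^Ldy\,u\,(\chi''-W\chi)$. By the Cauchy--Schwarz inequality,
\begin{equation}
|u(R_\oplus)|\le\frac{2}{\sqrt L}\left(1+\frac{K^2L^2}{2\sqrt{105}}\right)\|u\|\,.
\end{equation}
This implies Eq.~\eqref{single}, because $2\sqrt{105}>20$.

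Suppose instead that $W(r_1)>K^2$ at some point $r_1$ of the interval. For $r\le r_1$,
\begin{equation}
W(r)\ge W(r_1)-2m_\phi^2\left[\Phi(r_1)-\Phi(r)\right]\ge W(r_1)-K^2>0\,.
\end{equation}
The regular solution, taken positive near the origin, is then convex and increasing up to $r_1$. In particular, $u(R_\oplus)>0$ and $u'(R_\oplus)\ge0$. Since $W\ge-K^2$, Sturm's comparison theorem gives $u\ge u(R_\oplus)\cos Ky$ for $0\le Ky\le\pi/2$. For $L\le\pi/K$ it follows that
\begin{equation}
\|u\|^2\ge\frac{u(R_\oplus)^2}{2}\min\left(L,\frac{\pi}{2K}\right)\ge\frac L4\,u(R_\oplus)^2\,,
\end{equation}
which again implies Eq.~\eqref{single}.

We end with the example quoted in Section~\ref{sec:density}, evaluated at leading order in the semiclassical limit. Take the $l=0$ level whose turning point is closest to the surface. Near the surface,
\begin{equation}
u\propto{\rm Ai}(y/z_0)\,,\qquad z_0=(2m_\phi^2g_\oplus)^{-1/3}=56\km\left(\frac{10^{-6}\eV}{m_\phi}\right)^{2/3},
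\end{equation}
where $g_\oplus$ is the surface gravity. At $10^{-6}\eV$, the turning points of neighboring levels are about $z_0/4$ apart, so we neglect the offset. Using $\int_0^\infty{\rm Ai}^2={\rm Ai}'(0)^2$, we find
\begin{equation}
\rho_\star(R_\oplus)\simeq\frac{{\rm Ai}(0)^2}{{\rm Ai}'(0)^2}\,\frac{M_{\rm sh}}{4\pi R_\oplus^2z_0}=1.88\,\frac{M_{\rm sh}}{4\pi R_\oplus^2z_0}\,,
\end{equation}
where $M_{\rm sh}$ is now the whole mass above the ground.

For $m_\phi=10^{-6}\eV$ and $M_{\rm sh}=3\times10^{-7}M_\oplus$, this is $0.12\,{\rm kg/m^3}$, or $\delta\simeq2\times10^{20}$. The total mass is about $5\sqrt{R_\oplus/z_0}\,M_{\rm sh}\simeq2\times10^{-5}M_\oplus$, and the density at satellite altitudes is negligible. The anomalous change of gravity along a $300\,$m tower is $3\times10^{-9}g_\oplus$, below the sensitivity of Ref.~\cite{Speake}. This example shows what the gravitational data allow. We make no claim about its formation or long-term stability.

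\end{document}
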